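\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newcommand{\Bv}{\operatorname{BVec}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gtwo}{\mathsf{G}_2}
\newcommand{\bq}{/\!\!/}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The stable tangent bundle of biquotients]{Biquotients whose tangent bundle is not stably a biquotient vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albanese, DeVito and Gonz\'alez-\'Alvaro found simply connected biquotients of dimensions $4$, $6$ and $16k+4$ whose tangent bundle is not of the form $G\times_HV$ for any presentation $G\bq H$. They left open whether this can persist after adding trivial bundles. We show that it can, and that simply connected examples of this stronger kind exist exactly in the dimensions $n\geq 8$, starting with $\HH P^2\#\HH P^2$. For each $n\geq 11$ they realize infinitely many homotopy types. We also show that examples of the original kind exist exactly when $n=4$, $n=6$ or $n\geq 8$.
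\end{abstract}

\maketitle

\section{Motivation and results}

By the Soul Theorem of Cheeger and Gromoll \cite{CG72}, a complete open manifold of non-negative sectional curvature is a vector bundle over a closed manifold of non-negative sectional curvature. Deciding which bundles occur is a long-standing problem. When the base is a biquotient $G\bq H$ of compact Lie groups, the basic examples are the \emph{biquotient vector bundles} $G\times_HV$, where $V$ is a real representation of $H$. We write $\Bv(G\bq H)$ for the set of their isomorphism classes. This set depends on the \emph{presentation} $M\cong G\bq H$, and not only on the manifold $M$.

The tangent bundle of a homogeneous space is of this form. In contrast, Albanese, DeVito and Gonz\'alez-\'Alvaro \cite[Theorem 1.2]{ADG} found simply connected closed biquotients $M$ of dimensions $4$, $6$ and $16k+4\geq 20$ with $TM\notin\Bv(G\bq H)$ for every presentation, including infinitely many homotopy types in dimension $6$.

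Their arguments use the rank and the Euler class of $TM$, and so do not apply to $TM\oplus\RR^k$. In fact, their examples of dimensions $4$ and $6$ are quotients by tori, and Hepworth \cite[Proposition 5.3.9]{He05} showed that the tangent bundle of such a quotient is stably isomorphic to a biquotient vector bundle. The same conclusion is proved in \cite[Theorem 1.4]{ADG} when $H^{4i}(M;\QQ)=0$ for all $i>0$, and the case of a general biquotient is left open there. Our main result settles this question in the negative, even if one is allowed to change the presentation.

\begin{theorem}\label{thm:stable}
For each $n\geq 8$ there is a simply connected closed biquotient $M$ of dimension $n$ such that, for every presentation $M\cong G\bq H$, the bundle $TM$ is not stably isomorphic to an element of $\Bv(G\bq H)$. For each $n\geq 11$ there are infinitely many homotopy types of such biquotients. There are none with $n\leq 7$.
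\end{theorem}

We can also complete the list of dimensions in \cite[Theorem 1.2]{ADG}.

\begin{theorem}\label{thm:unstable}
A simply connected closed biquotient $M$ of dimension $n$, with $TM\notin\Bv(G\bq H)$ for every presentation, exists if and only if $n\in\{4,6\}$ or $n\geq 8$.
\end{theorem}

The cases $n\leq 6$ and $n=16k+4$ of Theorem \ref{thm:unstable} are due to \cite{ADG}. All of our examples are built from the two manifolds
$$X=\HH P^2\#\HH P^2\qquad\text{and}\qquad Y=(S^7\times SU(3))/(SU(2)\times SU(2)),$$
of dimensions $8$ and $9$. The first is a biquotient by a theorem of Totaro \cite[Theorem 2.1]{To02}. In the second, $S^7\subseteq\CC^2\oplus\CC^2$ and the action is
$$(g,h)\star(u,v,A)=\big(gu,\ hv,\ \diag(g,1)\,A\,\diag(h,1)^{-1}\big).$$

\begin{theorem}\label{thm:family}
Let $M$ be the quotient of $X\times(S^3)^k$ or $Y\times (S^3)^k$, with $k\geq0$, by a free smooth action of a possibly trivial torus. Then $TM$ is not stably isomorphic to a biquotient vector bundle for any presentation of $M$.
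\end{theorem}

The proof rests on positivity. The first Pontryagin class of a representation is a sum of squares of weights, so it is confined to a cone. For tori, DeVito and Gonz\'alez-\'Alvaro \cite{DG22} used this to find biquotient vector bundles without inverses. We determine the cone for all presentations of $X$ and $Y$ at once. For this we rely on Totaro's structure theory \cite{To02}, and we borrow his method of comparing Euler class relations and a mod $3$ Steenrod operation with the cohomology of the quotient.

On $X$, it turns out that a biquotient vector bundle with the correct $p_1$ has $p_1^2-2p_2\geq0$, while $TX$ has $p_1^2-2p_2=-20$. On $Y$, a biquotient vector bundle with the correct $p_1$ is stably complex, while a mod $2$ index shows that $TY$ is not. The second argument is a stable counterpart of the use of almost complex structures in \cite{ADG}. The statements in dimensions $6$ and $7$ are deduced from the classifications of Kapovitch and Ziller \cite{KZ04} and DeVito \cite{De17}.

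These theorems do not exclude non-negative curvature on $TM\times\RR^k$. They show that such a metric cannot be obtained by realizing $TM\oplus\RR^k$ as a biquotient vector bundle. For constructions of a different kind, based on cohomogeneity one actions, see \cite{AGZ22,Sh26}. We do not know whether there are infinitely many examples in dimensions $8$, $9$ or $10$.

\textbf{Organization of the article.} Section \ref{sec:background} fixes notation and removes the torus and the three-spheres from Theorem \ref{thm:family}. Section \ref{sec:XY} describes the topology of $X$ and $Y$, and Section \ref{sec:presentations} restricts their presentations. Section \ref{sec:examples} proves Theorem \ref{thm:family} and constructs the infinite families. Section \ref{sec:low} treats dimensions at most $7$ and completes the proofs of Theorems \ref{thm:stable} and \ref{thm:unstable}.

\section{Background and structure results}\label{sec:background}

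\subsection{Definitions and notation}

Cohomology has integer coefficients unless stated otherwise. The homotopy groups of Lie groups that we use can be found in \cite{Mi95}.

As in \cite{To02,ADG}, a biquotient $M=G\bq H$ is given by compact Lie groups $G,H$ and a homomorphism $[f_1,f_2]\colon H\to (G\times G)/\Delta Z(G)$ for which the action $h\star g=f_1(h)gf_2(h)^{-1}$ is free. We call $f_1$ and $f_2$ the two \emph{sides} of the action. We often write $V$ for the bundle $G\times_HV$. If $G=\prod G_j$, then trivializing each $TG_j$ by translations gives
\begin{equation}\label{eq:tangent}
TM\oplus\mathfrak h\cong\textstyle\bigoplus_j\mathfrak g_j ,
\end{equation}
where, for each $j$, we may let $H$ act on $\mathfrak g_j$ by the adjoint action of either side; compare \cite{Si93} and \cite[Section 2.4]{ADG}.

Suppose now that $G$ and $H$ are simply connected, so that $f_1$ and $f_2$ are homomorphisms to $G$. For a spin bundle $E$, let $q(E)\in H^4$ be the spin characteristic class. It is stable and additive, and $2q=p_1$. For a simple factor $K$ of $H$, let $\omega_K$ be the generator of $H^4(BK)\cong\ZZ$ which restricts to a positive definite quadratic form on a Cartan subalgebra. Let $w_K\in H^4(M)$ be its pullback under the classifying map $M\to BH$. Since $p_1$ is a sum of squares of weights, every real representation $V$ of $H$ satisfies
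\begin{equation}\label{eq:cone}
q(V)=\textstyle\sum_K n_Kw_K,
\end{equation}
where the $n_K$ are non-negative integers and $n_K=0$ exactly when $K$ acts trivially. The representations $\CC^r$ of $SU(r)$, $\RR^5$ of $Sp(2)$, and $\RR^7$ of $\Gtwo$ or $Spin(7)$ have $q=\omega$. The adjoint representations of $SU(r)$ and $Sp(2)$ have $q=r\omega$ and $q=3\omega$.

We also use Eschenburg's formula \cite{Es92}. In the spectral sequence of $G\to M\to BH$, the suspension of a class $c\in H^{>0}(BG)$ transgresses to $f_1^*c-f_2^*c$. Hence this difference vanishes on $M$. If it vanishes already on $BH$, then the suspension of $c$ is pulled back from $M$.

\subsection{Representations of $SU(2)^m$}\label{ss:reps}

Let $V_i$ be the standard representation of the $i$-th factor of $SU(2)^m$, with weights $\pm t_i$. The corresponding generator is $\omega_i=t_i^2=-c_2(V_i)$, and we denote its pullback by $w_i$. It is convenient to let $V_0$ be the trivial representation $\CC^2$, with $\omega_0=0$ and $w_0=0$.

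For distinct $i,j\in\{0,\dots,m\}$, let $R_{ij}$ be the real form of $V_i\otimes V_j$. If $j\neq0$, let $R'_{ij}$ be the real form of $V_i\otimes \Sym^3V_j$. These have dimensions $4$ and $8$, and their weights give
\begin{align*}
e(R_{ij})&=\pm(\omega_i-\omega_j), & q(R_{ij})&=\omega_i+\omega_j,\\
e(R'_{ij})&=\pm(\omega_i-\omega_j)(\omega_i-9\omega_j), & q(R'_{ij})&=2\omega_i+10\omega_j.
\end{align*}
The representation $\bigotimes_{i\geq1}\Sym^{a_i}V_i$ has no zero weight exactly when some $a_i$ is odd, and it is of real type exactly when $\sum a_i$ is even. Therefore a real irreducible representation without zero weight has dimension divisible by $4$, and those of dimension at most $8$ are the $R_{ij}$ and $R'_{ij}$.

\subsection{Reduced presentations}

We call a presentation \emph{reduced} if $G$ is simply connected, $H$ is connected, and $H$ is not transitive on any simple factor of $G$.

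\begin{lemma}[{\cite[Lemmas 3.1--3.3]{To02}, \cite[Propositions 2.6 and 2.9]{ADG}}]\label{lem:reduce}
For every presentation $G\bq H$ of a simply connected closed manifold, there is a reduced presentation $G'\bq H'$ with $\Bv(G\bq H)\subseteq\Bv(G'\bq H')$.
\end{lemma}

Indeed, one reduces by passing to a component or a cover of $G$, and by discarding factors on which $H$ is transitive. Each step comes with a map $G'\to G$ over $M$ which is equivariant for a homomorphism $H'\to H$, and so $G'\times_{H'}V\cong G\times_HV$.

The \emph{degrees} of a simple group $G_j$ are the integers $d$ with $\pi_{2d-1}(G_j)\otimes\QQ\neq0$. A simple factor $G_j$ of $G$ \emph{contributes degree $d$} if the orbit map $H\to G_j$ is not surjective on $\pi_{2d-1}\otimes\QQ$. By the exact homotopy sequence, at most $\dim\pi_{2d-1}(M)\otimes\QQ$ factors contribute degree $d$.

\begin{theorem}[Totaro {\cite[Theorem 4.8]{To02}}]\label{thm:totaro}
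In a reduced presentation, each simple factor $G_j$ of $G$ satisfies one of the following.
\begin{enumerate}
\item It contributes its largest degree.
\item It contributes its second largest degree, and a simple factor $K$ of $H$ acts on exactly one side of it, with $G_j/K$ equal to $SU(2r)/Sp(r)$ for $r\geq2$, $Spin(7)/\Gtwo$, $Spin(8)/\Gtwo$ or $E_6/F_4$. That degree is $2r-1$, $4$, $4$ or $9$, respectively.
\item It is $Spin(2r)$ with $r\geq4$, it contributes degree $r$, and a simple factor $Spin(2r-1)$ of $H$ acts on exactly one side of it, with quotient $S^{2r-1}$.
\item It is $SU(2r+1)$, a simple factor $SU(2r+1)$ of $H$ acts on it by $h\star g=hgh^t$, and it contributes the degrees $2,4,\dots,2r$.
\end{enumerate}
\end{theorem}

\subsection{Removing tori and three-spheres}

\begin{proposition}\label{prop:torus}
Let $\widetilde M\to M$ be a principal torus bundle of closed manifolds, with $\widetilde M$ $2$-connected. If $TM$ is stably a biquotient vector bundle for some presentation, then so is $T\widetilde M$.
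\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduce}, we may assume that the presentation $M=G\bq H$ is reduced. Then $\pi_1(H)\cong\pi_2(M)$ is free abelian, so $H'=[H,H]$ is simply connected. Thus $G\bq H'\to M$ is another principal torus bundle with $2$-connected total space. The Chern classes of any such bundle form a basis of $H^2(M)$, so $G\bq H'\cong\widetilde M$ over $M$. The pullback of $TM$ is stably $T\widetilde M$, and the pullback of $G\times_HV$ is $G\times_{H'}V$.
\end{proof}

A closed connected subgroup of $SO(4)$ which is not transitive on $S^3$ is a torus or a standard $SO(3)$. Hence, in a reduced presentation,
\begin{equation}\label{eq:SU2}
\begin{gathered}
\text{$H$ acts on each factor $SU(2)$ of $G$ either through a torus,}\\
\text{or through $SO(3)$ with a fixed point.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:spheres}
Let $Z$ be a closed $3$-connected manifold. Suppose that the tangent bundle of $M=Z\times(S^3)^k$ is stably a biquotient vector bundle for some presentation. Then there are a reduced biquotient $N$ and a homotopy equivalence $\phi\colon N\to Z$ such that $\phi^*TZ$ is stably a biquotient vector bundle over $N$, and $q(TN)\equiv \phi^*q(TZ)\bmod 2$.
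\end{proposition}

\begin{proof}
Take the presentation $M=G\bq H$ to be reduced. As $M$ is $2$-connected, $H$ is simply connected. Write $G=G'\times SU(2)^a$, where $G'$ has no factor $SU(2)$. By \eqref{eq:SU2}, $H$ has a fixed point in $F=SU(2)^a$. So $H$ acts freely on $G'$, and $M$ is an $F$-bundle over the reduced biquotient $N=G'\bq H$, with a section $s$. In particular,
\begin{equation}\label{eq:split}
\pi_i(M)=\pi_i(F)\oplus s_*\pi_i(N).
\end{equation}
Taking $i=3$ gives $a\leq k$.

The composite $G\to M\to(S^3)^k$ is onto on $\pi_3$, because $\pi_2(H)=0$. So the inclusion of each factor $S^3$ lifts to $G$ up to homotopy, and $\pi_6(G)$ surjects onto $\pi_6((S^3)^k)=(\ZZ/12)^k$. For a simply connected simple group other than $SU(2)$, the group $\pi_6$ is $\ZZ/6$, $\ZZ/3$ or $0$. Hence $6\pi_6(G)=(\ZZ/2)^a$ surjects onto $(\ZZ/2)^k$, and $a=k$.

By \eqref{eq:split}, the map $F\to(S^3)^k$ is now an isomorphism on $\pi_3$. It is therefore an isomorphism on cohomology rings, and so a homotopy equivalence. Each factor of $F$ is null-homotopic in $Z$. It follows that $\pi_i(F)$ is exactly the kernel of $\pi_i(M)\to\pi_i(Z)$. Thus $\phi=\mathrm{pr}_Z\circ s$ is a homotopy equivalence.

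The bundle $s^*TM$ is stably $\phi^*TZ$, and $s^*(G\times_HV)=G'\times_HV$. Moreover, $s^*TM$ is the sum of $TN$, trivial bundles and adjoint bundles of factors $SU(2)$ of $H$. The latter have even $q$.
\end{proof}

\section{The topology of $X$ and $Y$}\label{sec:XY}

\subsection{The manifold $X$}

Let $z\in H^4(\HH P^2)$ be the restriction of $\omega\in H^4(BSU(2))$. Then $p(\HH P^2)=(1+z)^6(1+4z)^{-1}=1+2z+7z^2$. The two collapse maps $X\to\HH P^2$ give a basis $z_1,z_2$ of $H^4(X)$, which is orthonormal for the intersection form. We obtain
\begin{equation}\label{eq:X}
q(TX)=z_1+z_2,\qquad \langle p_1^2-2p_2,[X]\rangle=8-28=-20.
\end{equation}
Totaro \cite[Section 2]{To02} showed that
\begin{equation}\label{eq:Xpres}
X\cong\big(Sp(2)\times S(V_3\oplus R_{12})\big)/SU(2)^3,
\end{equation}
where the two sides of the action on $Sp(2)$ are $V_1\oplus V_2$ and $V_3\oplus V_0$, and that $w_1,w_2$ form an orthonormal basis of $H^4$. The rational homotopy groups of $X$ have dimension $2$ in degrees $4$ and $7$, and vanish otherwise.

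\subsection{The manifold $Y$}

The action defining $Y$ is free. Indeed, if $(g,h)$ fixes $(u,v,A)$, then $g=1$ or $h=1$ because $(u,v)\neq0$, and the last coordinate forces $g=h=1$. As $S^7=SU(4)/SU(3)$, the manifold $Y$ is a biquotient.

The map $\pi_3(SU(2)^2)\to\pi_3(SU(3))$ is onto and $\pi_4(SU(3))=0$. So $Y$ is $3$-connected with $\pi_4(Y)\cong\ZZ$. It therefore has the cohomology ring of $S^4\times S^5$ and, up to homotopy, one cell in each of the dimensions $0,4,5,9$. By Eschenburg's formula, $H^4(Y)$ is generated by $w_1=w_2$. The rational homotopy groups of $Y$ have dimension $1$ in degrees $4$, $5$ and $7$, and vanish otherwise.

\begin{proposition}\label{prop:Ytop}
The manifold $Y$ has the following properties.
\begin{enumerate}
\item The class $q(TY)$ generates $H^4(Y)$.
\item The bundle $TY$ is not stably complex.
\item If $\sigma\in\widetilde{KSp}(Y)$ and $c_2(\sigma)$ generates $H^4(Y)$, then $\sigma$ is not pulled back from a $4$-dimensional complex.
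\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathrm{ad}_i$ be the adjoint representation of the $i$-th factor. Under the left side, $\mathfrak{su}(3)=\mathrm{ad}_1\oplus V_1\oplus\RR$. Hence, as real bundles,
$$TY\oplus\mathrm{ad}_1\oplus\mathrm{ad}_2\oplus\RR\cong(V_1\oplus V_2)\oplus(\mathrm{ad}_1\oplus V_1\oplus\RR).$$
Thus $TY=2V_1+V_2-\mathrm{ad}_2$ in $KO(Y)$, and $q(TY)=2w_1-w_2=w_1$. This proves (1).

We identify $KSp$ with $KO^4$, and $KO^8$ with $KO$. The product of two quaternionic bundles is then the real form of their complex tensor product. Put $\sigma_2=V_2-\HH\in\widetilde{KSp}(Y)$. Then $\sigma_2^2=\mathrm{ad}_2-2V_2+5$, so
\begin{equation}\label{eq:TY}
TY-9=2(V_1-4)-(V_2-4)-\sigma_2^2 .
\end{equation}
The spin structure of $Y$ defines a pushforward $\ind_Y\colon KO^8(Y)\to KO^{-1}(\mathrm{pt})=\ZZ/2$. It vanishes on realifications of complex classes, because realification is a map of $KO$-modules and $K^{-1}(\mathrm{pt})=0$. So (2) will follow from \eqref{eq:TY} once we show that $\ind_Y(\sigma_2^2)\neq0$.

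The $KO$-theory Euler class of a spin bundle of rank $4$ is the difference of its half-spinor bundles \cite{ABS64}. For $V_2$ this is $\pm\sigma_2$. The coordinate $v$ defines a section of $V_2$, which vanishes transversally along
$$\Sigma=(S^3\times SU(3))/SU(2)^2=SU(3)/SU(2)=S^5 .$$
Hence $\ind_Y(\sigma_2^2)=\ind_\Sigma(\sigma_2|_\Sigma)$. Now $V_2|_\Sigma=SU(3)\times_{SU(2)}\CC^2$. Its clutching map generates $\pi_4(SU(2))$, because $\pi_4(SU(3))=0$. Since $\pi_4(Sp(1))\to\pi_4(Sp)$ is an isomorphism, $\sigma_2|_\Sigma$ generates $\widetilde{KO}{}^4(S^5)=\ZZ/2$. On this group $\ind_\Sigma$ is the suspension isomorphism. This proves (2), and shows that $\sigma_2^2\neq0$.

For (3), write $\sigma=\pm\sigma_2+\delta$, where $\delta$ vanishes on the $4$-skeleton $S^4$. In the skeletal filtration, $\sigma_2$ has filtration $4$ and $\delta$ has filtration at least $5$. So $\delta^2=0$, and $\sigma_2\delta$ comes from $\widetilde{KO}(S^9)=\ZZ/2$. Therefore $\sigma^2=\sigma_2^2\neq0$. On a $4$-dimensional complex, however, a class in $\widetilde{KSp}$ has filtration at least $4$, and so has square zero.
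\end{proof}

\section{Presentations of $X$ and $Y$}\label{sec:presentations}

In this section $N=G\bq H$ is a reduced biquotient homotopy equivalent to $X$ or $Y$. Then $H$ is simply connected. Call a simple factor of $H$ \emph{large} if it is not $SU(2)$, and let $L=SU(2)^m$ be the product of the remaining factors.

\subsection{A normal form}

\begin{proposition}\label{prop:normal}
Either $N\simeq Y$, $G=SU(4)$ and $H=L$, or dividing by the large factors gives
$$N=(P_1\times P_2)/L.$$
Here each $P_j$ is a group with a two-sided action of $L$, or the unit sphere $S(U_j)$ of a real representation of $L$. Moreover:
\begin{enumerate}
\item If $N\simeq X$, then $P_1,P_2\in\{S^7,Sp(2)\}$. If $N\simeq Y$, then $P_1\in\{S^7,Sp(2)\}$ and $P_2\in\{S^5,SU(3)\}$.
\item If $P_j=S^7$, then $U_j$ has no zero weight.
\item For each large factor $K$, we have $w_K=q(U_j)$ for some sphere $P_j$.
\end{enumerate}
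\end{proposition}

We prepare the proof with a lemma.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item Let $G_j$ be a simple factor of $G$, and let $U$ be an $8$-dimensional real representation of $G_j$ which is transitive on $S(U)$. Then $f_1^*U$ and $f_2^*U$ do not both have a zero weight.
\item If $H$ acts linearly on $\RR^8$ without zero weight, then each large factor acts either trivially or transitively on $S^7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the rational Euler classes $f_1^*e(U)$ and $f_2^*e(U)$ both vanish, so the suspension of $e(U)$ comes from $H^7(N;\QQ)=0$. But this suspension is the pullback of the fundamental class under $G_j\to S^7$. It is non-zero, because that map is onto on $\pi_7\otimes\QQ$.

(2) A non-trivial real representation of a large factor $K$ has dimension at least $5$. So if $K$ acts non-trivially, then $\RR^8$ is the sum of an irreducible representation of $K$ and a fixed subspace of dimension at most $3$. The fixed subspace is $H$-invariant, and would contain a zero weight if it were non-zero. Hence $K$ acts irreducibly. The adjoint representation of $SU(3)$ is excluded, since the other factors would then act trivially and there would be a zero weight. This leaves $Sp(2)$, $SU(4)$, $Spin(7)$ and $Spin(8)$, all of which are transitive on $S^7$.
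\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Only the degrees $3$ and $4$ can be contributed, and the odd rational homotopy of $N$ has total dimension $2$. By Theorem \ref{thm:totaro}, $G$ has at most two simple factors, each of which is $SU(3)$, $Sp(2)$, $SU(4)$, $Spin(7)$ or $Spin(8)$.

No factor of $H$ isomorphic to $G_j$ acts non-trivially on $G_j$ (compare \cite[Lemma 4.1]{To02}). If it acted on one side only, it would be transitive. If it acted on both sides, no other factor could act, and $G_j$ would contribute degree $2$.

We claim that at most one large factor acts on $G_j$, and that such a factor $K_j$ acts on one side only, with $G_j/K_j$ one of
\begin{equation}\label{eq:list}
\begin{gathered}
SU(4)/Sp(2)=S^5,\qquad Spin(8)/\Gtwo=S^7\times S^7,\\
SU(4)/SU(3)=Spin(7)/\Gtwo=Spin(8)/Spin(7)=S^7 .
\end{gathered}
\end{equation}
Each of these subgroups has abelian centralizer, so no other factor of $H$ can act on the same side as it.

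If $G_j$ is $SU(3)$ or $Sp(2)$, it has no proper large subgroup, and the claim is clear.

If $G_j$ is $Spin(7)$ or $Spin(8)$, Theorem \ref{thm:totaro} provides a factor $K_j$ as in \eqref{eq:list}, acting only on the right, say. Let $U$ be an irreducible $8$-dimensional representation of $G_j$ in which $K_j$ fixes a non-zero vector. By Lemma \ref{lem:weights}, a large factor $K$ acting on the left is transitive on $S(U)$. When $G_j/K_j=S^7$, this makes $H$ transitive on $G_j$, which is excluded. For $Spin(8)/\Gtwo$, it makes $K$ transitive on the spheres of all three $8$-dimensional representations. This is impossible: by triality, a subgroup $Sp(2)$, $SU(4)$ or $Spin(7)$ which is transitive on one of these spheres fixes a point of another.

Finally, let $G_j=SU(4)$. The large factors which can act are $SU(3)$ and $Sp(2)$, with their standard images. Suppose that a large factor acts on each side. They are not both of type $SU(3)$, by Lemma \ref{lem:weights}(1). They are not of different types, since $Sp(2)$ is transitive on $SU(4)/SU(3)$. They are not the same factor $Sp(2)$, since $G_j$ would then contribute degree $2$. So they are two different factors $Sp(2)$. We have now seen that a factor $Sp(2)$ of $H$ can act only on a factor $SU(4)$ of $G$ on which no $SU(3)$ acts. Such a factor contributes degree $3$, so there is at most one. Hence $Sp(2)\times Sp(2)$ acts freely on $SU(4)$, which is impossible by dimension. The claim follows.

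Since the action is free, every large factor is one of the $K_j$. Put $r_j=\rank G_j-\rank K_j$ if $K_j$ exists, and $r_j=\rank G_j-1$ otherwise. Then $r_j=1$, except that $r_j=2$ for $Spin(8)/\Gtwo$ and for $SU(4)$ with no large factor acting. The exact sequence of rational homotopy groups in degrees at least $5$ gives
$$2=\sum_j(\rank G_j-1)-\sum_{K\text{ large}}(\rank K-1)\geq\sum_j r_j,$$
with equality exactly when the $K_j$ are distinct. So either $G$ is simple and $r_1=2$, or $G$ has two factors, $r_1=r_2=1$, and no large factor acts on both. This gives the stated form of $N$. The case $G=SU(4)$, $H=L$ requires $N\simeq Y$, because degree $3$ is then contributed.

Statement (1) follows by comparing $\pi_5\otimes\QQ$ and $\pi_7\otimes\QQ$, and (2) follows from Lemma \ref{lem:weights}(1). For (3), let $U$ be the representation of the factor of $G$ which defines the sphere. By Eschenburg's formula, $q(f_1^*U)=q(f_2^*U)$ in $H^4(N)$. One of these classes is $q(U_j)$. The other is $w_K$, since $U$ restricts to $K$ as the sum of a trivial representation and $\RR^5$, $\CC^3$ or $\RR^7$.
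\end{proof}

\subsection{Relations in cohomology}

Suppose $N=(P_1\times P_2)/L$ as above. To each factor $P\in\{S^7,Sp(2)\}$ we attach two classes $\ell,\ell'\in H^4(N)$.

If $P=S(U)=S^7$, then $U=R_{ij}\oplus R_{kl}$ or $U=R'_{ij}$ by Section \ref{ss:reps}. We put
$$(\ell,\ell')=(w_i-w_j,\ w_k-w_l)\qquad\text{or}\qquad(\ell,\ell')=(w_i-w_j,\ w_i-9w_j),$$
respectively.

If $P=Sp(2)$, then each side is $V_i\oplus V_j$ with $0\leq i,j\leq m$, or $\Sym^3V_j$. Its total Chern class is $(1-\alpha)(1-\beta)$, where $(\alpha,\beta)=(\omega_i,\omega_j)$ or $(\omega_j,9\omega_j)$. Let $(\alpha,\beta)$ and $(\gamma,\delta)$ be the pairs of the two sides, and denote images in $H^4(N)$ by bars. We put $\ell=\bar\alpha-\bar\gamma$ and $\ell'=\bar\alpha-\bar\delta$. Since $\bar\alpha+\bar\beta=\bar\gamma+\bar\delta$, we have
\begin{equation}\label{eq:rectangle}
\bar\gamma-\bar\beta=\ell',\qquad\bar\alpha-\bar\beta=\ell+\ell',\qquad\bar\delta-\bar\gamma=\ell-\ell'.
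\end{equation}

\begin{lemma}\label{lem:relations}
\begin{enumerate}
\item The group $H^4(N)$ is the quotient of $H^4(BL)$ by one relation for each $P_j$ which is a group, namely the equality of the classes $c_2$ of its two sides.
\item The kernel of the cup product $\Sym^2H^4(N)\to H^8(N)$ is generated by the elements $\ell\ell'$, one for each $P_j\in\{S^7,Sp(2)\}$.
\item If $R'_{ij}$ or $\Sym^3V_j$ occurs in the action on $P$, then $\ell+\ell'$ or $\ell-\ell'$ equals $\pm8w_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the spectral sequence of $P_1\times P_2\to N\to BL$. The cohomology of the base is $\ZZ[\omega_1,\dots,\omega_m]$. That of the fiber is an exterior algebra on transgressive generators of degrees $3$, $5$ and $7$. The generators of degree $3$ give (1). The kernel of $H^8(BL)\to H^8(N)$ is generated by the multiples of the relations in (1) and the transgressions of the generators of degree $7$. These transgressions are $e(U)$ for a sphere and $\alpha\beta-\gamma\delta$ for $Sp(2)$. Modulo the relations in (1), each equals $\pm\ell\ell'$. This proves (2). Statement (3) follows from the definitions and \eqref{eq:rectangle}.
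\end{proof}

\section{Examples using characteristic classes}\label{sec:examples}

\subsection{The tangent bundle of $X$}

\begin{proposition}\label{prop:X}
Let $N=G\bq H$ be reduced, and let $\phi\colon N\to X$ be a homotopy equivalence. Then $\phi^*TX$ is not stably a biquotient vector bundle.
\end{proposition}

\begin{proof}
Use $\phi^*z_1,\phi^*z_2$ to identify $H^4(N)$ with the Euclidean lattice $\ZZ^2$. Write $N=(P_1\times P_2)/L$, with classes $\ell_j,\ell_j'$ attached to $P_j$.

\emph{Step 1: the classes $\ell_j,\ell'_j$.} The kernel of $\Sym^2H^4(N)\to H^8(N)$ is a direct summand with basis $z_1z_2$, $z_1^2-z_2^2$. By Lemma \ref{lem:relations}, the elements $\ell_1\ell_1'$ and $\ell_2\ell_2'$ form another basis. So $\ell_j$ and $\ell_j'$ are primitive and orthogonal. If $\ell_1=(a,b)$, it follows that $\ell_1'=\pm(-b,a)$ and
$$\pm\ell_1\ell_1'=(a^2-b^2)z_1z_2-ab(z_1^2-z_2^2).$$
The same holds for $\ell_2=(c,d)$. The determinant of the change of basis is $\pm(ac+bd)(ad-bc)$, so both factors are $\pm1$. Therefore
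$$(a^2+b^2)(c^2+d^2)=(ac+bd)^2+(ad-bc)^2=2.$$
After renumbering the $P_j$, we have, up to signs,
\begin{equation}\label{eq:ells}
\{\ell_1,\ell_1'\}=\{(1,0),(0,1)\},\qquad\{\ell_2,\ell_2'\}=\{(1,1),(1,-1)\}.
\end{equation}
None of the vectors $\ell_j\pm\ell_j'$ is divisible by $8$. By Lemma \ref{lem:relations}(3), no $R'_{ij}$ or $\Sym^3V_j$ occurs. In particular, each vector in \eqref{eq:ells} is a difference of two of $w_0,\dots,w_m$.

\emph{Step 2: every $w_i$ lies in $\{0,1\}^2$.} In $H^*(BSU(2);\ZZ/3)$ we have $\mathcal P^1\omega=2\omega^2$. The same identity therefore holds for $z_1$, $z_2$ and $w_i$. For $w_i=(x,y)$, it says that $x(x-1)+y(y-1)\equiv0\bmod3$. Each summand is $0$ or $2$ modulo $3$, so both are $0$. Thus neither coordinate of $w_i$ is congruent to $2$ modulo $3$.

Define a homomorphism $\theta\colon H^4(BL)\to\ZZ^2$ by $\theta(\omega_i)=\lfloor w_i/3\rfloor$, taking integer parts in each coordinate. This formula also holds for $i=0$. By the congruence just proved, $\theta(\omega_i)=\theta(\omega_j)$ whenever both coordinates of $w_i-w_j$ lie in $\{0,\pm1\}$. For a factor $Sp(2)$, it follows from \eqref{eq:rectangle} and \eqref{eq:ells} that $\theta$ takes the same value on $\alpha,\beta,\gamma,\delta$. So $\theta$ descends to $H^4(N)$, by Lemma \ref{lem:relations}(1). There it vanishes on the basis $\ell_1,\ell_1'$. Hence $\theta=0$, and $w_i\in\{0,1\}^2$.

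\emph{Step 3: the large factor.} If $P_2$ were $Sp(2)$, then $\bar\alpha-\bar\beta=\ell_2+\ell_2'$ would have a coordinate $\pm2$, contrary to Step 2. So $P_2=S(U_2)$ with $U_2=R_{ij}\oplus R_{kl}$. By \eqref{eq:ells}, each of the pairs $w_i,w_j$ and $w_k,w_l$ consists of opposite vertices of the unit square. Hence
$$q(U_2)=w_i+w_j+w_k+w_l=(2,2).$$
If $P_1$ were also a sphere, then $m=2$ by dimension. But $w_0,w_1,w_2$ have only three differences up to sign, while \eqref{eq:ells} requires four. So $P_1=Sp(2)$, and every large factor $K$ has $w_K=(2,2)$.

\emph{Step 4: the contradiction.} Suppose that $V$ is stably isomorphic to $\phi^*TX$. Then $q(V)=(1,1)$. By \eqref{eq:cone} and Steps 2 and 3, no large factor acts on $V$, so $V$ is a representation of $L$. In $H^8(BL)$ we have
$$p_1(V)^2-2p_2(V)=\sum\mu^4,$$
where the sum runs over the pairs $\pm\mu$ of weights. This polynomial is even in each $t_i$, and the coefficients of $t_i^4$ and $t_i^2t_j^2$ in each $\mu^4$ are non-negative. It is therefore a non-negative combination of the products $\omega_i\omega_j$. By Step 2, $\langle w_iw_j,[N]\rangle\geq0$. Thus $\langle p_1(V)^2-2p_2(V),[N]\rangle\geq0$, which contradicts \eqref{eq:X}.
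\end{proof}

\subsection{The tangent bundle of $Y$}

\begin{proposition}\label{prop:Y}
Let $N=G\bq H$ be reduced, and let $\phi\colon N\to Y$ be a homotopy equivalence. If $q(TN)$ is odd, then $\phi^*TY$ is not stably a biquotient vector bundle.
\end{proposition}

\begin{proof}
Identify $H^4(N)$ with $\ZZ$. If $G=SU(4)$ and $H=L$, then $q(TN)$ is even by \eqref{eq:tangent}. So $N=(P_1\times P_2)/L$ as in Proposition \ref{prop:normal}. Since $H^8(N)=0$, Lemma \ref{lem:relations}(2) shows that the classes attached to $P_1$ satisfy $\ell,\ell'\in\{\pm1\}$.

Suppose that $P_2=S^5$. A $6$-dimensional representation of $L$ has a zero weight, so a maximal torus of $L$ fixes a point of $P_2$. This torus, and hence $L$, acts freely on $P_1$. All the bundles $V_i$ are then pulled back from the $4$-manifold $P_1/L$. As the $w_i$ generate $H^4(N)$, some integer combination of the classes $V_i-\HH$ contradicts Proposition \ref{prop:Ytop}(3). Therefore $P_2=SU(3)$.

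Each side of the action on $SU(3)$ is trivial, $V_i\oplus\CC$ or $\Sym^2V_i$, with $-c_2$ equal to $0$, $\omega_i$ or $4\omega_i$. Let $c\in\ZZ$ be the common image of these two classes. As in \eqref{eq:tangent},
$$q(TN)=q_1+3c-2\textstyle\sum_i w_i,$$
where $q_1=q(U_1)$ if $P_1=S^7$, and $q_1=3(\bar\alpha+\bar\beta)$ if $P_1=Sp(2)$. If $U_1=R'_{ij}$, then $q_1$ is even by Section \ref{ss:reps}. In the other cases $q_1\equiv\ell+\ell'\equiv0\bmod2$. So $c$ is odd, and the two sides are $V_i\oplus\CC$ and $V_j\oplus\CC$. Here $i\neq j$, since $SU(3)$ does not contribute degree $2$. After renumbering and choosing the sign of the generator, we have $w_1=w_2=c>0$.

If $P_1=S^7$, then $m=2$. The $w_i$ generate $\ZZ$, so $w_1=w_2=1$. Since $\ell,\ell'=\pm1$, the representation $U_1$ has two summands, each equal to $R_{10}$ or $R_{20}$. So the large factor has $w_K=q(U_1)=2$.

If $P_1=Sp(2)$, then $m=3$ and there is no large factor. By \eqref{eq:rectangle}, the pairs $\{\bar\alpha,\bar\beta\}$ and $\{\bar\gamma,\bar\delta\}$ are $\{x-1,x+1\}$ and $\{x,x\}$, in some order, for some integer $x$. The first does not come from $\Sym^3V_j$, and the second can do so only if $x=0$. Hence $\{x-1,x,x+1\}=\{0,c,w_3\}$. As $c$ is odd and positive, $c=1$ and $w_3\in\{-1,2\}$.

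Suppose that $w_3=-1$. Then $x=0$, while $w_1,w_2,w_3$ are all non-zero. So one side of the action on $Sp(2)$ is trivial, and the other is $V_i\oplus V_3$ with $i\in\{1,2\}$. Thus $V_3$ is pulled back from $Sp(2)/Sp(1)^2=S^4$, contrary to Proposition \ref{prop:Ytop}(3). Therefore $w_3=2$.

In both cases $H$ has three simple factors. Their classes in $H^4(N)$ are $1,1,2$, and the first two factors are $SU(2)$. Suppose that $V$ is stably isomorphic to $\phi^*TY$, so that $q(V)=\pm1$. By \eqref{eq:cone}, exactly one factor acts non-trivially on $V$, it is one of the first two, and its coefficient is $1$. The non-zero weights of $V$ are then $\pm t_i$, each with multiplicity two. So $V$ is the sum of $V_i$ and a trivial representation. Hence $\phi^*TY$ is stably complex, which contradicts Proposition \ref{prop:Ytop}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $M$ be a torus quotient of $Z\times(S^3)^k$, with $Z\in\{X,Y\}$. Suppose that $TM$ is stably a biquotient vector bundle for some presentation. Propositions \ref{prop:torus} and \ref{prop:spheres} give a reduced biquotient $N$ and a homotopy equivalence $\phi\colon N\to Z$ for which $\phi^*TZ$ is stably a biquotient vector bundle. If $Z=Y$, then $q(TN)$ is moreover odd, by Proposition \ref{prop:Ytop}(1). This contradicts Proposition \ref{prop:X} or Proposition \ref{prop:Y}.
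\end{proof}

\subsection{Infinite families}

\begin{proposition}\label{prop:families}
For each $n\geq8$, there is a simply connected biquotient of dimension $n$ satisfying the hypothesis of Theorem \ref{thm:family}. For each $n\geq11$, there are infinitely many homotopy types of these.
\end{proposition}

\begin{proof}
In dimensions $8$, $9$ and $10$ take $X$, $Y$ and $X\times S^2$. The manifolds below are quotients of products of groups and spheres by two-sided and linear actions, so they are biquotients.

For an integer $a\geq1$, let $E_a=(Y\times S^3)/S^1$. Here $\lambda\in S^1$ acts on $S^3$ by the Hopf action, and on $Y$ by multiplying $A\in SU(3)$ on the left by $\diag(\lambda^a,\lambda^a,\lambda^{-2a})$. Consider the spectral sequence of
$$S^7\times SU(3)\times S^3\to E_a\to B(SU(2)^2\times S^1),$$
and let $t$ generate $H^2(BS^1)$. Up to sign, the generators of degrees $3,3,5$ transgress to
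$$t^2,\qquad\omega_1-\omega_2+3a^2t^2,\qquad2at(\omega_1-a^2t^2).$$
The product of the two generators of degree $3$ does not survive. Hence $H^6(E_a)\cong\ZZ/2a$, generated by $tw_1$. If $n=11$ or $n\geq13$, write $n=11+2i+3j$ with $i,j\geq0$. The group $H^6(E_a\times(S^2)^i\times(S^3)^j)$ has $\ZZ/2a$ as a direct summand, so these products realize infinitely many homotopy types.

For $n=12$, let a circle act on \eqref{eq:Xpres} by complex scalars on the summand $V_3$ in the sphere factor. Let $F_a=(X\times S^3\times S^3)/T^2$, where $(\lambda,\mu)$ acts by the two Hopf actions on the spheres, and through $\lambda\mu^a$ on $X$. This is an $X$-bundle over $S^2\times S^2$. Let $x,y$ be the standard generators of $H^2(S^2\times S^2)$, and put $\nu=xy$. By the Leray--Hirsch theorem, $w_1,w_2,\nu$ is a basis of $H^4(F_a)$, and $\Omega=\nu w_1^2=\nu w_2^2$ generates $H^{12}(F_a)$.

The factor $Sp(2)$ gives the relations $w_3=w_1+w_2$ and $w_1w_2=0$. Since $(x+ay)^2=2a\nu$, the Euler class of the sphere factor gives
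$$(w_1+w_2-2a\nu)(w_1-w_2)=0.$$
Multiplying by $w_1$ and by $w_2$, we find $w_1^3=w_2^3=2a\Omega$. Hence
$$(rw_1+sw_2+u\nu)^3=\big(2a(r^3+s^3)+3u(r^2+s^2)\big)\Omega .$$
A graded ring isomorphism $H^*(F_a)\to H^*(F_b)$ preserves $\nu$ up to sign, because $\nu$ generates the products of classes of degree $2$. It therefore preserves the form $r^2+s^2$, and induces a signed permutation of $w_1,w_2$ modulo $\nu$. With complex coefficients, it sends $w_1+iw_2$ to $\zeta(w_1\pm iw_2)+u\nu$, where $\zeta^4=1$. Comparing the absolute values of the cubes gives $a=b$, for $a,b\geq1$.
\end{proof}

\section{Low dimensions}\label{sec:low}

It remains to show that the ranges of dimensions cannot be enlarged.

\begin{proposition}\label{prop:low}
Let $M$ be a simply connected closed biquotient of dimension $n\in\{6,7\}$. Then $TM$ is stably a biquotient vector bundle for some presentation. If $n=7$, then $TM$ is itself a biquotient vector bundle for some presentation.
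\end{proposition}

\begin{proof}
Two stably isomorphic bundles of rank $7$ over a closed connected $7$-manifold are isomorphic. Indeed, they are isomorphic over the complement of a disc, which has the homotopy type of a $6$-complex, and the isomorphism extends because $\pi_6(O(7))=0$. So it suffices to find a representation $W$ which is stably isomorphic to $TM$, with $\dim W\leq7$ when $n=7$.

Suppose first that $H^*(M;\QQ)$ is generated by one element. By \cite[Theorem A]{KZ04}, $M$ is diffeomorphic to a homogeneous space, the Gromoll--Meyer sphere, or the $6$-manifold $\Delta SO(2)\backslash SO(5)/SO(3)$. In the first case we take the isotropy representation. In the second we take $W=0$, since homotopy spheres are stably parallelizable \cite{KM63}. In the third, \eqref{eq:tangent} gives $W=\mathfrak{so}(5)/\mathfrak{so}(3)$.

Otherwise, take a reduced presentation and put $H'=[H,H]$. DeVito's determination of the possible groups \cite[Section 3]{De17} shows that, up to a finite cover of $H'$, one of the following holds.
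\begin{itemize}
\item[(i)] $H$ is a torus, possibly trivial.
\item[(ii)] $G=G_0\times SU(2)$, $\dim H/H'=8-n$, and $(G_0,H')$ is $(SU(3),SU(2))$ or $(SU(4),Sp(2))$.
\item[(iii)] $G=G_0\times SU(2)$, $\dim H/H'=7-n$, and $H'=K\times SU(2)$, where $(G_0,K)$ is $(Sp(2),SU(2))$, $(SU(4),SU(3))$, $(Spin(7),\Gtwo)$ or $(Spin(8),Spin(7))$.
\end{itemize}

In case (i), $TM$ is stably $\mathfrak g$ by \eqref{eq:tangent}, which is Hepworth's result. This representation has dimension $n+\dim H$, and it has a trivial summand of dimension $\rank G\geq\dim H$. Removing that summand gives $W$.

In cases (ii) and (iii), \eqref{eq:SU2} shows that $H'$ acts freely on $G_0$. It also shows that either $H$ acts on the factor $SU(2)$ through a torus, or all of $H$ acts freely on $G_0$.

Consider case (ii). Any two non-trivial homomorphisms $Sp(2)\to SU(4)$ are conjugate, and any two non-trivial homomorphisms $SU(2)\to SU(3)$ send an element of order $3$ to conjugate matrices. So $H'$ acts on only one side of $G_0$. Using that side, write $\mathfrak g_0=\mathfrak h'\oplus\mathfrak p$. By \eqref{eq:tangent}, $TM$ is stably the $8$-dimensional representation $\mathfrak p\oplus\mathfrak{su}(2)$. For $n=7$ we must find a trivial line in it. If $H$ acts on $SU(2)$ through a torus, there is one in $\mathfrak{su}(2)$. Otherwise $G_0=SU(3)$, and a circle acts freely on $SU(3)/H'$, which is therefore a boundary. The Wu manifold $SU(3)/SO(3)$ is not a boundary, so $H'$ is the standard $SU(2)$. Then $H$ acts on $\mathfrak p$ through the normalizer $U(2)$, and fixes a line.

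In case (iii), $B=G_0\bq H'$ is a simply connected closed $4$-manifold with finite $\pi_2$. It is therefore a homotopy sphere, and stably parallelizable. If $n=7$, then $M$ is an $SU(2)$-bundle over $B$, and we take $W=\mathfrak{su}(2)$, which is the vertical tangent bundle.

If $n=6$, the circle $H/H'$ has a fixed point in $B$, since $\chi(B)=2$. So $H'$ acts trivially on $SU(2)$, and $M=(B\times S^3)/S^1$, where the circle acts freely on $S^3$. Thus $M$ is a $B$-bundle over $S^2$ with a section, and $M\simeq(S^2\vee S^4)\cup e^6$. Since $\widetilde{KO}(S^6)=0$, a stable bundle over $M$ is determined by its restrictions to the section and to a fiber. The bundle $TM$ is stably trivial on a fiber, and $\widetilde{KO}(S^2)=\ZZ/2$ is generated by the Hopf bundle. So we may take $W=0$, or the standard representation $\CC$ of $H/H'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:stable} and \ref{thm:unstable}]
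Theorem \ref{thm:family} and Proposition \ref{prop:families} give all the statements for $n\geq8$. The examples for $n=4,6$ in Theorem \ref{thm:unstable} are those of \cite[Theorem 1.2]{ADG}.

By \cite[Theorem 1.6]{ADG}, every simply connected closed biquotient of dimension at most $5$, other than $\CC P^2\#\CC P^2$, has a presentation for which its tangent bundle is a biquotient vector bundle. The exception has a presentation $SU(2)^2\bq T^2$ \cite[Section 2]{To02}, so its tangent bundle is stably a biquotient vector bundle by \eqref{eq:tangent}. Proposition \ref{prop:low} gives the remaining statements in dimensions $6$ and $7$.
\end{proof}

\end{document}
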